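# The least thermal flux through a pseudoscalar condensate layer of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much thermal radiation can be held back by a static layer in which a pseudoscalar condensate $a(\mathbf x)$ varies. The profile may depend on all three coordinates, the coupling may be strong, and the layer may contain a plasma. We derive an exact sum rule for the extinction and a bound on the frequency integral of the logarithm of the transmittance. Both involve a single quantity $\Sigma$, the integral of $|\nabla a|^2+4\omega_p^2$ per unit area. They give a lower limit on the transmitted black-body flux that holds for every such layer. For stratified condensates we find the exact infimum of the flux at given $\Sigma$ and construct profiles that approach it. With $r^2=\pi\Sigma/4T$, the least transmitted fraction behaves as $(30/\pi^4e^2)\,r^3e^{-r}$ for large $r$. Lateral structure can lower it by at most a constant factor, asymptotically no larger than $e/2$.

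## 1 Introduction

A gradient of a pseudoscalar field adds a Chern–Simons term to the photon lagrangian [1,2]. Such gradients may arise in compact stars if axions or neutral pions condense there. Andrianov, Andrianov, Espriu and Kolevatov [3] pointed out that they reflect photons and may slow radiative cooling. They studied a thick planar layer of constant gradient $\zeta$, treated its two boundaries separately, and found a strong reduction of the luminosity when $\zeta$ is large compared with the temperature $T$. They left smooth profiles for later, and noted that an estimate of the effect would require knowing how the domains are distributed.

Reflection from planar axion walls goes back to [4]. More recent work includes the exact solution for a slab [5], the thermal pressure on walls with prescribed profiles [6,7], the low-frequency scattering by thick walls [8], and stop bands in periodic backgrounds [9]. These works concern particular profiles or use an expansion. To our knowledge, none determines how large the reduction of the thermal flux can be when the profile is unknown.

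Bounds of this type usually come from causality and passivity, as in Fano's work on matching networks [10]. Bernstein and Dyson [11] bounded stellar opacities by the Thomas–Reiche–Kuhn sum rule. Gustafsson, Sjöberg and coworkers [12] applied the argument to the forward amplitude of periodic screens and obtained bounds in terms of static polarizabilities; see [13] for a review. Logarithmic sum rules in one dimension have been applied to dielectric mirrors [14] and to multichannel transport [15]. We borrow this general strategy.

The usual high-frequency sum rule does not apply here. It needs a susceptibility that falls as $\omega^{-2}$, whereas a gradient $\boldsymbol\zeta$ gives the permittivity $1+i\boldsymbol\zeta\times/\omega$. Moreover, a three-dimensional profile couples infinitely many diffraction orders. Our main step is a non-perturbative estimate of the forward amplitude that deals with both difficulties.

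We first write the field equations in a convenient form and derive the sum rule and the transmission bound. We then obtain the least luminosity and discuss what it implies for stars. Technical details are given in the appendices.

## 2 Photons in a condensate gradient of arbitrary shape

We use the lagrangian

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14\,a(\mathbf x)F_{\mu\nu}\widetilde F^{\mu\nu}-J^\mu A_\mu ,\qquad \boldsymbol\zeta=\nabla a . \tag{1}
$$

The background $a$ is real and static, with bounded gradient. It is constant for $x_1\le0$ and for $x_1\ge\ell$, and the two constants may differ. As in [3], we neglect the curvature of the layer. We take $a$ periodic in $x_2,x_3$ with an arbitrarily large cell, which may contain any arrangement of domains. No result will depend on the cell or on $\ell$.

The layer may also contain a Drude plasma, with plasma frequency $\omega_p(\mathbf x)$ and collision rate $\nu(\mathbf x)\ge0$. Both are bounded and periodic and vanish outside the layer. Denoting the average over the lateral cell by a bar, we define

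$$
\Sigma=\int_0^\ell dx_1\,\overline{|\boldsymbol\zeta|^2+4\omega_p^2}\,. \tag{2}
$$

For time dependence $e^{-i\omega t}$ and current $\mathbf J=\omega_p\mathbf j$, the field equations are

$$
\begin{aligned}
-i\omega\mathbf E&=\nabla\times\mathbf B-\boldsymbol\zeta\times\mathbf E-\omega_p\mathbf j,\\
-i\omega\mathbf B&=-\nabla\times\mathbf E,\qquad -i\omega\mathbf j=\omega_p\mathbf E-\nu\mathbf j .
\end{aligned}\tag{3}
$$

The Gauss laws follow from these when $\omega\ne0$.

At high frequency the condensate rotates the polarization by half the change of $a$ [16]. We remove this rotation by setting $\mathbf G_\pm=e^{\mp ia/2}(\mathbf E\pm i\mathbf B)/\sqrt2$. The terms $\boldsymbol\zeta\times\mathbf G_\pm$ then cancel in the equation for $\mathbf G_\pm$, and we obtain exactly

$$
\begin{aligned}
\omega\mathbf G_\pm&=\pm\nabla\times\mathbf G_\pm-\tfrac i2e^{\mp ia}\,\boldsymbol\zeta\times\mathbf G_\mp-\tfrac{i}{\sqrt2}\,\omega_pe^{\mp ia/2}\,\mathbf j,\\
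\omega\mathbf j&=\tfrac{i}{\sqrt2}\,\omega_p\big(e^{ia/2}\mathbf G_++e^{-ia/2}\mathbf G_-\big)-i\nu\mathbf j .
\end{aligned}\tag{4}
$$

For $\Psi=(\mathbf G_+,\mathbf G_-,\mathbf j)$ this reads

$$
(\omega+i\mathbf M\cdot\nabla-V+i\nu P)\Psi=0,\qquad \mathbf k\cdot\mathbf M=\mathrm{diag}(i\mathbf k\times,\,-i\mathbf k\times,\,0). \tag{5}
$$

Here $P$ projects on $\mathbf j$, and $V$ is a bounded Hermitian matrix whose diagonal blocks vanish. The quantity $\Psi^\dagger\mathbf M\Psi=2\,\mathrm{Re}(\mathbf E\times\mathbf B^*)$ is the Poynting vector, up to normalization.

## 3 Propagation of photons across the layer

### 3.1 The forward amplitude

Let a circularly polarized wave arrive from $x_1<0$ along a unit vector $\mathbf n$, with $n_1=\cos\beta>0$. We write

$$
\Psi=e^{i\omega\mathbf n\cdot\mathbf x}(\Psi_0+u),\qquad \Psi_0=(\boldsymbol\epsilon,0,0),\qquad i\mathbf n\times\boldsymbol\epsilon=\boldsymbol\epsilon,\quad|\boldsymbol\epsilon|=1,
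$$

with $u$ laterally periodic. The matrix $\Gamma=1-\mathbf n\cdot\mathbf M$ is non-negative. Its kernel is spanned by $\Psi_0$ and the opposite helicity $\Psi_0'=(0,\boldsymbol\epsilon^*,0)$. The scattered field obeys

$$
(\omega\Gamma+i\mathbf M\cdot\nabla-V+i\nu P)\,u=s, \tag{6}
$$

$$
s=V\Psi_0=\Big(0,\;-\tfrac i2e^{ia}\boldsymbol\zeta\times\boldsymbol\epsilon,\;\tfrac{i}{\sqrt2}\omega_pe^{ia/2}\boldsymbol\epsilon\Big).
$$

We work at $\kappa=\mathrm{Im}\,\omega>0$ and use the notation

$$
\langle u,v\rangle=\int_0^\ell\overline{u^\dagger v}\,dx_1,\qquad \Phi_u(x_1)=\overline{u^\dagger M_1u}\,.
$$

Appendix A shows that (6) has a unique outgoing solution, analytic in $\omega$, and that

$$
\Phi_u(0)\le0\le\Phi_u(\ell). \tag{7}
$$

Beyond the layer the lateral average of $\Psi_0+u$ is $t\Psi_0+t'\Psi_0'$, which defines the forward amplitude $t(\omega)$. The transmittance is $\mathfrak T=\Phi_{\Psi_0+u}(\ell)/n_1$. It counts the energy in all outgoing directions and both polarizations. (In [3] this symbol denotes a ratio of amplitudes.) Appendix A also gives

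$$
|t|^2\le\mathfrak T\le1,\qquad t=1-\frac{i}{n_1}\langle s,u\rangle . \tag{8}
$$

At real frequency we define $\mathfrak T$ as the lower limit for $\kappa\to0^+$. Our lower bounds therefore apply to the usual retarded solution wherever it exists.

The source $s$ has a special structure. On the second block of $\Psi$, the matrix $\Gamma$ has eigenvalues $2,1,0$ with eigenvectors $\boldsymbol\epsilon,\mathbf n,\boldsymbol\epsilon^*$. The components of $\boldsymbol\zeta\times\boldsymbol\epsilon$ along these three vectors have squared moduli

$$
(\boldsymbol\zeta\cdot\mathbf n)^2,\qquad \tfrac12\big[|\boldsymbol\zeta|^2-(\boldsymbol\zeta\cdot\mathbf n)^2\big],\qquad0 .
$$

Thus $s$ lies in the range of $\Gamma$ at every point. Inverting $\Gamma$ on its range, we find that the dependence on $\mathbf n$ cancels:

$$
s^\dagger\Gamma^{-1}s=\tfrac18|\boldsymbol\zeta|^2+\tfrac12\omega_p^2,\qquad\langle s,\Gamma^{-1}s\rangle=\Sigma/8 . \tag{9}
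$$

Now multiply (6) by $u^\dagger$, take the imaginary part and average laterally:

$$
\tfrac12\Phi_u'+\overline{\kappa\,u^\dagger\Gamma u+\nu|Pu|^2}=\mathrm{Im}\,\overline{u^\dagger s}\,. \tag{10}
$$

Integrating across the layer and using (7), (9) and the Cauchy–Schwarz inequality, we get

$$
\kappa\langle u,\Gamma u\rangle\le|\langle s,u\rangle|\le\langle u,\Gamma u\rangle^{1/2}(\Sigma/8)^{1/2}. \tag{11}
$$

It follows that $\langle u,\Gamma u\rangle\le\Sigma/8\kappa^2$ and $|\langle s,u\rangle|\le\Sigma/8\kappa$. By (8),

$$
|t(\omega)-1|\le\frac{\Sigma}{8\cos\beta\;\mathrm{Im}\,\omega} \tag{12}
$$

in the whole upper half-plane. No expansion has been used. Appendix B shows that this estimate is saturated at large imaginary frequency:

$$
\lim_{\kappa\to\infty}\kappa\,[1-t(i\kappa)]=\frac{\Sigma}{8\cos\beta}. \tag{13}
$$

### 3.2 Sum rule and transmission bound

We use two standard facts [17]. A bounded analytic function $t\not\equiv0$ in the upper half-plane has boundary values almost everywhere and equals their Poisson integral. Also, $\ln|t|$ is at most the Poisson integral of its boundary values.

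Complex conjugation of (3) sends $\omega$ to $-\omega^*$ and exchanges the helicities. Negative frequencies therefore describe the second helicity, and we label the two by $\pm$ for $\omega>0$.

The first fact gives

$$
\kappa\,\mathrm{Re}[1-t(i\kappa)]=\frac1\pi\int_{-\infty}^\infty\frac{\kappa^2\,\mathrm{Re}[1-t(\omega)]}{\kappa^2+\omega^2}\,d\omega .
$$

The integrand is non-negative by (8). Monotone convergence and (13) yield the exact sum rule

$$
\boxed{\;\sum_\pm\int_0^\infty2\,\mathrm{Re}[1-t_\pm(\omega)]\,d\omega=\frac{\pi\Sigma}{4\cos\beta}\;} \tag{14}
$$

Its integrand, $|1-t|^2+(1-|t|^2)$, is the extinction of the rotated incident wave. The gradient contributes to it exactly as a plasma with $\omega_p^2=|\boldsymbol\zeta|^2/4$ would.

The second fact and (12) give, for large $\kappa$,

$$
\int_{-\infty}^\infty\frac{\kappa^2}{\kappa^2+\omega^2}\ln\frac1{|t(\omega)|^2}\,d\omega\le-2\pi\kappa\ln\Big(1-\frac{\Sigma}{8\kappa\cos\beta}\Big).
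$$

Letting $\kappa\to\infty$ and using $\mathfrak T\ge|t|^2$, we obtain

$$
\boxed{\;\sum_\pm\int_0^\infty\ln\frac1{\mathfrak T_\pm(\omega,\mathbf n)}\,d\omega\le\frac{\pi\Sigma}{4\cos\beta}\;} \tag{15}
$$

This holds for every direction of incidence and every layer of Sect. 2.

## 4 Luminosity of the layer

### 4.1 A lower limit for all profiles

Let black-body radiation of temperature $T$ fall on the layer. We denote the transmitted flux by $L$, and the flux without the layer by $L_0$. With $\xi=\omega/T$ and $\mathfrak T=(\mathfrak T_++\mathfrak T_-)/2$,

$$
\frac L{L_0}=\int_{n_1>0}\frac{n_1\,d\Omega}{\pi}\int_0^\infty f(\xi)\,\mathfrak T(\xi T,\mathbf n)\,d\xi,\qquad f(\xi)=\frac{15}{\pi^4}\frac{\xi^3}{e^\xi-1}. \tag{16}
$$

Any emission by the layer itself would only add to this flux.

Since $\mathfrak T\ge\sqrt{\mathfrak T_+\mathfrak T_-}$, eq. (15) restricts the optical depth $\tau=-\ln\mathfrak T\ge0$:

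$$
\int_0^\infty\tau\,d\xi\le\frac S{\cos\beta},\qquad S=\frac{\pi\Sigma}{8T}. \tag{17}
$$

Minimizing the flux under this constraint is a water-filling problem, familiar from information theory. For $\lambda>0$ and $\tau\ge0$ we have

$$
fe^{-\tau}+\lambda\tau\ge\min(f,\lambda)+\lambda\ln_+(f/\lambda),
$$

where $\ln_+=\max(\ln,0)$. Equality holds at $\tau=\ln_+(f/\lambda)$. Integrating, we see that the minimum of $\int fe^{-\tau}d\xi$ subject to $\int\tau\,d\xi\le S$ is

$$
W[f;S]=\int_0^\infty\min(f,\lambda)\,d\xi,\qquad\text{where}\quad\int_0^\infty\ln_+\frac f\lambda\,d\xi=S . \tag{18}
$$

Every layer therefore obeys

$$
\boxed{\;\frac L{L_0}\ge\mathcal B(S)\equiv2\int_0^1\mu\,W[f;S/\mu]\,d\mu\;} \tag{19}
$$

Two explicit consequences hold for all $S$. First, $1-e^{-\tau}\le\tau$ and $\max f<0.219$ give

$$
1-\frac L{L_0}\le2S\max f\le0.172\,\frac\Sigma T . \tag{20}
$$

Second, use $f\ge(15/\pi^4)\xi^3e^{-\xi}$ and apply Jensen's inequality on an interval $(0,X)$. This gives

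$$
W[f;S/\mu]\ge\frac{15}{\pi^4}\,X^4\exp\Big(-3-\frac X2-\frac{S}{\mu X}\Big).
$$

Choose $X=r/\sqrt\mu$ with

$$
r=\sqrt{2S}=\sqrt{\pi\Sigma/4T}.
$$

The integral over $\mu$ is then $(60/\pi^4e^3)\,r^4\int_r^\infty e^{-y}dy/y$. The last integral is at least $e^{-r}/(1+r)$, so

$$
\frac L{L_0}\ge\mathcal B(S)\ge\frac{60}{\pi^4e^3}\,\frac{r^4e^{-r}}{1+r}. \tag{21}
$$

### 4.2 The exact minimum for stratified condensates

Now take $a=a(x_1)$ and $\omega_p=0$, and write $x=x_1$. The background is invariant under boosts along the layer. Hence $\mathfrak T_\pm$ depends only on the normal momentum $p=\omega\cos\beta$ [3,4]. Changing variables in (16) gives

$$
\frac L{L_0}=\int_0^\infty w(\xi)\,\mathfrak T(p=\xi T)\,d\xi,\qquad w(\xi)=\frac{30}{\pi^4}\,\xi\int_\xi^\infty\frac{y\,dy}{e^y-1}. \tag{22}
$$

Equation (17) at normal incidence then implies $L/L_0\ge W[w;S]$. We now show that this value can be approached.

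At normal incidence put $\mathbf G_\pm=c_\pm(x)e^{\pm ipx}\boldsymbol\epsilon$. Equation (4) becomes

$$
\frac d{dx}\begin{pmatrix}c_+\\c_-\end{pmatrix}=\begin{pmatrix}0&q\\q^*&0\end{pmatrix}\begin{pmatrix}c_+\\c_-\end{pmatrix},\qquad q=\frac i2\,\zeta\,e^{-ia-2ipx}. \tag{23}
$$

Its transfer matrix $U$ belongs to $SU(1,1)$, and $\mathfrak T_+=|U_{11}|^{-2}$. The other helicity is obtained by $a\to-a$.

This is a Zakharov–Shabat system. Its classical trace formula, $\int_{-\infty}^\infty\ln|U_{11}|^2dp=\pi\int|q|^2dx$ [18], shows that (15) is an equality for stratified condensates. Inverse scattering does not directly supply the optimal layer, however, because the modulus and phase of $q$ are both fixed by one real function $a$.

We use instead the idea of a chirped Bragg mirror. Let $h(k)$ be real, smooth and compactly supported in $k>0$, and set

$$
a_\eta(x)=\sqrt\eta\;\frac{h(\eta x)}{\eta x}\,\sin(\eta x^2). \tag{24}
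$$

Photons of normal momentum $p$ are in resonance near $x=p/\eta$. Appendix C proves that, as $\eta\to0$,

$$
\Sigma\to2\int_0^\infty h^2dk,\qquad\mathfrak T_\pm(p)\to e^{-\pi h(p)^2/4}\quad\text{for every }p>0 . \tag{25}
$$

In this limit $\int\tau\,dp=\pi\Sigma/8$, so all the optical depth allowed by (17) is used.

The optimal depth $\ln_+[w(p/T)/\lambda]$ is continuous and compactly supported in $p>0$. It can therefore be approximated uniformly from below by functions $\pi h^2/4$ with $h$ as above. Dominated convergence in (22) gives

$$
\boxed{\;\inf\Big\{\frac L{L_0}:\ a=a(x_1),\ \ \int\zeta^2dx\le\Sigma\Big\}=\mathcal P(S)\equiv W[w;S]\;} \tag{26}
$$

The infimum is unchanged if the difference $\Delta a$ between the two sides is prescribed (Appendix C).

### 4.3 Very opaque layers

For large $\xi$ we have $w=(30/\pi^4)\xi^2e^{-\xi}[1+O(1/\xi)]$, while $w$ vanishes linearly at $\xi=0$. Put $\lambda=w(\xi_0)$ with $\xi_0$ large. Then $w>\lambda$ on $(0,\xi_0)$, apart from an interval of length $O(\lambda)$ at the origin. Equation (18) gives

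$$
S=\tfrac12\xi_0^2-2\xi_0+O(\ln\xi_0),\qquad\mathcal P=\lambda\,[\xi_0+O(1)] .
$$

Hence $\xi_0=r+2+O(r^{-1}\ln r)$, and

$$
\mathcal P=\frac{30}{\pi^4e^2}\,r^3e^{-r}\Big[1+O\Big(\frac{\ln r}r\Big)\Big]. \tag{27}
$$

Let $\Lambda$ be the infimum of $L/L_0$ over all layers of Sect. 2 for which (2) is at most $\Sigma$. This includes layers with lateral structure and plasma. We have $\mathcal B\le\Lambda\le\mathcal P$. Comparing (21) with (27) gives

$$
\boxed{\;\Big(\frac2e-o(1)\Big)\,\mathcal P\le\Lambda\le\mathcal P\qquad(\Sigma/T\to\infty)\;} \tag{28}
$$

Both the exponential and the power $r^3$ in (27) are thus exact for the general problem. Since $\mathcal B$ is positive and decreasing and $\mathcal P\le1$, the ratio $\mathcal P/\Lambda$ is also bounded by an absolute constant for all $\Sigma/T$.

## 5 Possible implications

The size of the gradient relative to the temperature does not by itself control the effect. For the linear layer of [3], $\Sigma=\zeta\,\Delta a$. By (20) that layer is nearly transparent when $\zeta\Delta a\ll T$, however large $\zeta/T$ may be. Conversely, in (24) both $a$ and $\zeta$ tend uniformly to zero while the flux stays strongly reduced.

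Slowly varying monotonic layers are far from optimal. At normal incidence (3) reduces to $E''+(p^2\pm p\zeta)E=0$. If $\zeta$ is smooth and of one sign, one helicity has no turning point. That helicity is fully transmitted in the usual WKB limit of a thick layer, so at least half of the flux survives even though $\Sigma\to\infty$.

The bounds also give the energy needed to insulate a star. Write $a=g\varphi$ with $\varphi$ canonically normalized, and omit the plasma. The gradient energy per unit area is then $\Sigma/2g^2$. By (27) and (28), the least energy per unit area that reduces the flux by a large factor $K$ is asymptotically

$$
\frac{2T}{\pi g^2}\,\ln^2K . \tag{29}
$$

For a thin shell of radius $R$ with total gradient energy $M_\varphi$, and neglecting curvature and gravity, eq. (20) reads

$$
1-\frac L{L_0}\le0.12\;\frac{M_\varphi}{M_\odot}\Big(\frac g{10^{-10}\,\mathrm{GeV}^{-1}}\Big)^2\Big(\frac{10^4\,\mathrm{km}}R\Big)^2\,\frac{1\,\mathrm{eV}}T . \tag{30}
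$$

With this coupling, an axion shell around a white dwarf holds back at most about a tenth of its surface radiation, even with a solar mass stored in gradients. For a neutron star with $R=10$ km and $T=100$ eV, halving the flux requires at least $4\times10^{-4}M_\odot$. Neither statement requires any knowledge of the domains. For pion condensates $g$ is far larger, and the energy requirement is much weaker.

## 6 Conclusions

We have extended the luminosity calculation of [3] from a layer of constant gradient to layers of arbitrary three-dimensional shape. All of them satisfy the sum rule (14), the transmission bound (15) and the luminosity bound (19). For stratified condensates the least luminosity is given exactly by (26). For general layers it is determined up to a bounded factor, which is at most $e/2$ in the opaque limit.

We have not decided whether lateral structure can actually improve on (26). The condensate was treated as a prescribed background, so its stability and its excitations were not considered. The plasma was local and confined to the layer. Our results concern the photon flux through the layer; a cooling curve would also require neutrino emission and heat conduction.

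## Appendix A: Solution of the scattering problem

For $\kappa>0$ the outgoing condition is that $v=e^{i\omega n_1x_1}u$ be square integrable over the cell and over all $x_1$. Equation (6) becomes

$$
(\omega\Gamma_\perp+i\mathbf M\cdot\nabla-V+i\nu P)\,v=e^{i\omega n_1x_1}s, \tag{A.1}
$$

where $\Gamma_\perp=1-n_2M_2-n_3M_3\ge1-\sin\beta>0$.

The operator $i\mathbf M\cdot\nabla$ is self-adjoint on its natural domain. The remaining terms are bounded, with imaginary part at least $\kappa(1-\sin\beta)$. The full operator and its adjoint are thus bounded below, so it has a bounded inverse, analytic in $\omega$. For fields in this domain the flux is absolutely continuous in $x_1$ and (10) holds, as one checks by mollifying.

Outside the layer, (A.1) gives $\Phi_v'=-2\kappa\,\overline{v^\dagger\Gamma_\perp v}\le0$. Since $\Phi_v$ is integrable, it tends to zero at both infinities. Hence $\Phi_v\le0$ for $x_1\le0$ and $\Phi_v\ge0$ for $x_1\ge\ell$. As $\Phi_u=e^{2\kappa n_1x_1}\Phi_v$, this proves (7).

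Put $\psi=\Psi_0+u$. For $x_1>\ell$ the average $\bar\psi$ describes vacuum plane waves with lateral momentum $\omega(n_2,n_3)$. The backward waves grow with $x_1$ and are excluded, so $\bar\psi=t\Psi_0+t'\Psi_0'$. On the kernel of $\Gamma$ the quadratic form of $M_1$ is $n_1$ times the identity, which gives $\Phi_{\bar\psi}=n_1(|t|^2+|t'|^2)$.

The remainder $\psi-\bar\psi$ is also an outgoing free solution there. Its flux is non-negative by the argument used for (7). The two fluxes add, and so $\mathfrak T\ge|t|^2$.

Next let $m(x_1)=\Psi_0^\dagger M_1\bar u$. Multiply (6) by $\Psi_0^\dagger$ and average. Using $\Gamma\Psi_0=P\Psi_0=0$ and $\Psi_0^\dagger s=0$, we find

$$
i\,m'=\overline{s^\dagger u}\,.
$$

For $x_1<0$ the function $m$ is constant. It must vanish there, because $e^{i\omega n_1x_1}m$ is square integrable. For $x_1>\ell$ it equals $n_1(t-1)$. This gives the formula for $t$ in (8) and shows that $t$ is analytic.

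Finally, $\psi$ obeys (10) with zero right-hand side, so its flux is non-increasing. Therefore

$$
n_1\mathfrak T\le\Phi_\psi(0)=n_1+2\,\mathrm{Re}\,m(0)+\Phi_u(0)\le n_1 .
$$

## Appendix B: Large imaginary frequency

Set $\omega=i\kappa$. Integrating (10) from $0$ to $x_1$, and using (7) and the Cauchy–Schwarz inequality as in (11), gives $\Phi_u(x_1)\le\Sigma/4\kappa$ throughout the layer.

Since the form of $M_1$ equals $n_1$ on the kernel of $\Gamma$, there is a constant $C$ with $M_1+C\Gamma\ge n_1/2$. Hence

$$
\frac{n_1}2\langle u,u\rangle\le\frac{\ell\,\Sigma}{4\kappa}+\frac{C\,\Sigma}{8\kappa^2}\longrightarrow0 .
$$

Equation (6) now shows that $i\kappa\Gamma u\to s$ in the sense of distributions inside the layer. By (11), $\kappa\Gamma u$ is bounded in $L^2$, so the convergence also holds weakly in $L^2$. Pairing with $\Gamma^{-1}s$ gives $i\kappa\langle s,u\rangle\to\Sigma/8$. Together with (8) this proves (13).

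## Appendix C: Transmission through the chirped layer

**Intervals without resonance.** Let $Q$ be a primitive of $q$ on an interval, and suppose that

$$
\delta=\sup|Q|+\int|q|\,|Q|^2
$$

is small. Then the transfer matrix of (23) over that interval differs from a diagonal unitary matrix by $O(\delta)$.

To see this, let $\hat q$ be the matrix in (23), define $\hat Q$ likewise, and put $U=(1+\hat Q)Y$. Then

$$
Y'=(1+\hat Q)^{-1}\hat q\,\hat Q\,Y=\Big[\tfrac12(|Q|^2)'+i\,\mathrm{Im}(qQ^*)\,\sigma_3+O(|q||Q|^2)\Big]Y .
$$

The first two terms integrate to a diagonal unitary matrix times $1+O(\delta^2)$. Gronwall's inequality bounds the effect of the last term by $O(\delta)$.

**The coupling.** Fix $p>0$. The profile (24) is supported on an interval of length $O(1/\eta)$, on which

$$
\zeta=2\sqrt\eta\,h(\eta x)\cos(\eta x^2)+O(\eta^{3/2}),\qquad a=O(\sqrt\eta).
$$

The limit of $\Sigma$ in (25) follows by averaging $\cos^2$. Expanding $e^{-ia}$ gives

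$$
q=\tfrac i2\sqrt\eta\,h(\eta x)\,e^{i(\eta x^2-2px)}+q_1,
$$

$$
q_1=\tfrac i2\sqrt\eta\,h(\eta x)\,e^{-i(\eta x^2+2px)}+\frac\eta2\,\frac{h(\eta x)^2}{\eta x}\sin(2\eta x^2)\,e^{-2ipx}+O(\eta^{3/2}).
$$

The integral of $q_1$ over any subinterval is $O(\sqrt\eta)$:

- For the first term, integrate by parts; the phase has no stationary point.
- For the second, van der Corput's second-derivative estimate gives $O(\eta\cdot\eta^{-1/2})$.
- For the remainder, use the length of the support.

Change variables to $y=\sqrt\eta\,(x-p/\eta)$. The coupling is then uniformly bounded and supported in $|y|=O(\eta^{-1/2})$. After a constant diagonal unitary transformation, its main term is $\tfrac12h(p+\sqrt\eta\,y)\,e^{iy^2}$.

On each region $\pm y\ge y_0$, choose the primitive that vanishes at the outer end. One integration by parts, together with the estimate for $q_1$, gives $Q=O(1/|y|)$ on the support. Thus $\delta=O(1/y_0)$, uniformly in $\eta$.

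On $[-y_0,y_0]$ the partial integrals of the coupling converge uniformly to those of $\gamma e^{iy^2}$, where $\gamma=h(p)/2$. Integration by parts and Gronwall's inequality then give convergence of the transfer matrices. Taking $\eta\to0$ and then $y_0\to\infty$ reduces the calculation of $|U_{11}|$ to the coupling $\gamma e^{iy^2}$.

**The resonance.** This is the $SU(1,1)$ form of the Landau–Zener problem [19]. For $\gamma\neq0$ it has the solution

$$
c_+=e^{iy^2/2}D_{i\gamma^2/2}(z),\qquad z=\sqrt2\,e^{-3i\pi/4}y,
$$

where $D$ is the parabolic cylinder function. The component $c_-$ is proportional to $e^{-iy^2/2}D_{i\gamma^2/2-1}(z)$ and vanishes as $y\to-\infty$.

The standard asymptotic forms [20] give $|c_+|\to\exp(-\tfrac12\gamma^2\arg z)$. Here $\arg z=\pi/4$ for $y\to-\infty$ and $\arg z=-3\pi/4$ for $y\to+\infty$. Hence

$$
|U_{11}|^2\to e^{\pi\gamma^2}=e^{\pi h(p)^2/4}.
$$

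The same result is immediate for $\gamma=0$. Changing the helicity only changes the sign of $h$, so (25) is proved.

**Prescribed boundary values.** To obtain a given $\Delta a$, append a linear ramp of length $d$. It adds $(\Delta a)^2/d$ to $\Sigma$. At fixed $p>0$ its coupling has a primitive $Q=O(1/d)$, so $\delta=O(1/d)$. As $d\to\infty$ the ramp changes neither $\Sigma$ nor $\mathfrak T_\pm(p)$.
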